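\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\divi}{div}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\smallskip}

\title[Strictly nef relative anti-log canonical divisors]{Strictly nef relative anti-log canonical divisors: a proof by restriction to curves}
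\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective klt pair and $f:X\to Y$ a fibration onto a projective manifold such that $-(K_{X/Y}+\Delta)$ is strictly nef. Liu, Ou, Wang, Yang and Zhong proved that $f$ is locally constant, that its fibres are rationally connected, and that $Y$ is hyperbolic with $K_Y$ ample. We give a simpler proof, which does not use the structure theorems of Campana--Cao--Matsumura and Matsumura--Wang. After a base change that makes every fibre reduced, the structure we need can be checked over curves, where it follows from Nadel vanishing and Riemann--Roch.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$. A $\QQ$-Cartier divisor on a projective variety is \emph{strictly nef} if it has positive degree on every curve. Campana and Peternell \cite{CP91} conjectured that a projective manifold with strictly nef anticanonical divisor is Fano. Li, Ou and Yang \cite{LOY19} showed that it is at least rationally connected, and Liu, Ou, Wang, Yang and Zhong extended this to pairs.

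\begin{mainthm}[{\cite[Theorem A]{LOWYZ}}]\label{A}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ strictly nef. Then $X$ and all its quasi-\'etale covers are rationally connected. In particular, its augmented irregularity is zero.
\end{mainthm}

In the relative setting, strict nefness and ampleness differ. For a smooth fibration over a projective manifold of positive dimension, $-K_{X/Y}$ is never ample \cite{Miy93}, but it is strictly nef for Mumford's ruled surfaces. The main theorem of \cite{LOWYZ} describes such fibrations.

\begin{mainthm}[{\cite[Theorem B]{LOWYZ}}]\label{B}
Let $(X,\Delta)$ be a projective klt pair and $f:X\to Y$ a fibration onto a projective manifold, with $-(K_{X/Y}+\Delta)$ strictly nef. Then $f$ is locally constant with respect to $(X,\Delta)$, its fibres are rationally connected, $K_Y$ is ample, and every holomorphic map $\CC\to Y$ is constant.
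\end{mainthm}

The purpose of this paper is to prove Theorem \ref{B}, together with Theorem \ref{A}, more simply. The separate ampleness theorem for threefolds in \cite{LOWYZ} is not considered.

The proof in \cite{LOWYZ} starts from two structure theorems for nef anti-log canonical divisors. One concerns fibrations over a smooth base (\cite{CCM21}, \cite[Theorem 4.7]{MW21}), and the other the maximal rationally connected fibration of a klt pair \cite[Theorem 1.1]{MW21}. They extend \cite{Cao19,CH19}, and together their proofs involve singular Hermitian metrics on direct images, $\QQ$-factorializations, extension of flat sheaves on klt spaces, and Druel's results on singular foliations. We replace both by the following statement, which we prove directly. The terminology is explained in Section \ref{s.pre}.

\begin{mainthm}\label{C}
Let $f:X\dashrightarrow Y$ be an almost holomorphic fibration from a normal projective variety to a projective manifold. Let $D\geqslant0$ be a $\QQ$-divisor such that $L=-(K_{X/Y}+D)$ is $\QQ$-Cartier and nef and the general fibre $(F,D_F)$ is klt.
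\begin{enumerate}
\item There are a projective manifold $S$, a generically finite surjection $\pi:S\to Y$, a locally constant fibration $(Z,B)\to S$ with linear monodromy, and a morphism $\mu:Z\to X$, such that
\[-(K_{Z/S}+B)\sim_\QQ\mu^*L.\]
Moreover, $\mu$ is finite \'etale over a big open subset of $X$, and it maps $Z_s$ isomorphically onto $X_{\pi(s)}$ for all $s$ in a dense open subset of $S$.
\item If $f$ is a morphism, then $(X,D)\to Y$ is itself locally constant with linear monodromy.
\end{enumerate}
\end{mainthm}

The idea is to complete the family of general fibres of $f$ by reduced varieties that map finitely to $X$. This is possible after a generically finite base change, by a general theorem of Alexeev and Knutson \cite{AK10}. A finite map from a reduced variety is generically immersive, and this forces the boundary induced on the new family to be effective. The hypothesis then passes to the restriction of the family to any curve in the base. Since numerical flatness is tested on curves, the new family is locally constant. An elementary argument on stabilizers removes the ramification of the base change.

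It is this reduction and descent that we add to the earlier work. The argument over a curve is essentially that of Patakfalvi and Zdanowicz \cite{PZ19}; see also \cite{CH17}. Their appendix with Codogni proves isotriviality for a morphism from a klt pair, and is the closest precedent for our method. The use of curves through bad fibres goes back to \cite{LTZZ10}. The induced boundary is defined by a Pfaff field, as in \cite{ADK08,AD13}.

To deduce Theorems \ref{A} and \ref{B}, we follow \cite{LOY19,LOY20,LOWYZ}: a fixed point of the monodromy gives a curve of degree zero. One proposition serves for both theorems, so the study of special K\"ahler groups in \cite{LOWYZ} is not needed. Like the earlier proof, ours relies on Simpson's flat connections, on Zhang's theorem on the Kodaira dimension of the base, and on two general theorems about linear representations of fundamental groups. These are stated in Section \ref{s.pre} and are not reproved.

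\section{Preliminary results}\label{s.pre}

We follow \cite{KM98} for singularities of pairs. An open subset is \emph{big} if its complement has codimension at least two. A \emph{fibration} is a projective surjection of normal varieties with connected fibres. A rational map $f:X\dashrightarrow Y$ of normal projective varieties is an \emph{almost holomorphic fibration} if it restricts to a fibration $X^\circ\to Y^\circ$ between dense open subsets. A prime divisor of $X$ is \emph{horizontal} if it dominates $Y$, and \emph{vertical} otherwise. When $Y$ is smooth, we pull back divisors on the big open subset where $f$ is defined. In particular, $K_{X/Y}=K_X-f^*K_Y$ is a Weil divisor.

\begin{defn}[cf.\ \cite{MW21}]
Let $S$ be a projective manifold with universal cover $U$. A fibration $(Z,B)\to S$ is \emph{locally constant} if, over $S$,
\[(Z,B)\simeq(U\times F,\,U\times B_F)/\pi_1(S)\]
for the diagonal action defined by an action of $\pi_1(S)$ on a pair $(F,B_F)$. It has \emph{linear monodromy} if this action is induced by an embedding $F\subset\PP(V)$ and a representation $\pi_1(S)\to\GL(V)$.
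\end{defn}

If $r(K_F+B_F)$ is Cartier, the natural action on pluricanonical forms gives
\begin{equation}\label{e.can}
\cO_Z\bigl(r(K_{Z/S}+B)\bigr)\simeq\pr_2^*\cO_F\bigl(r(K_F+B_F)\bigr)/\pi_1(S).
\end{equation}
In particular, $K_{Z/S}+B$ commutes with base change.

A vector bundle is \emph{numerically flat} if it and its dual are nef. Equivalently, its pull-back to every smooth projective curve is nef of degree zero.

\begin{thm}[{\cite[Theorem 1.18]{DPS94}, \cite[Section 3]{Sim92}}]\label{t.flat}
A numerically flat bundle on a projective manifold carries a canonical flat holomorphic connection. These connections are compatible with tensor products and pull-backs, and every $\cO$-linear map between numerically flat bundles is parallel.
\end{thm}

Concretely, the holomorphic structure can be written as $\nabla_0^{0,1}+\eta$, where $\nabla_0$ is a direct sum of unitary flat connections and $\eta$ is a strictly upper triangular antiholomorphic one-form. The canonical connection is $\nabla_0+\eta$. The following consequence is standard, cf.\ \cite{Cao19}.

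\begin{lemma}\label{l.const}
Let $g:Z\to S$ be a fibration onto a projective manifold with universal cover $U$. Let $A$ be a $g$-very ample divisor such that $E_m=g_*\cO_Z(mA)$ is a numerically flat bundle for all $m\geqslant1$. In the flat trivialization $U\times V$ of $E_1$, the subvariety $Z\subset\PP(E_1)$ pulls back to a product $U\times F\subset U\times\PP(V)$. So does every subvariety $W\subset Z$ for which all the sheaves
\[E_{m,W}=\operatorname{im}\bigl(E_m\to g_*\cO_W(mA)\bigr)\]
are numerically flat bundles.
\end{lemma}

\begin{proof}
The equations of degree $m$ of $W$ form the kernel of the parallel map $\Sym^mE_1\to E_{m,W}$. Over $U$ they are therefore generated by polynomials with constant coefficients. This includes the case $W=Z$.
\end{proof}

We will repeatedly use the following consequence of Serre's criterion.

\begin{remark}\label{r.normal}
Consider a flat projective morphism onto a smooth variety, with reduced fibres and normal connected general fibre. Then its total space is a normal variety, and its smooth locus is big.
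\end{remark}

\begin{lemma}\label{l.reduced}
Let $f:X\dashrightarrow Y$ be an almost holomorphic fibration with $Y$ smooth, and choose $X^\circ\to Y^\circ$ flat with normal fibres. There are a projective manifold $Y'$ with a faithful action of a finite group $\Gamma$, and a birational morphism $Y'/\Gamma\to Y$, with the following property. The normalization $X'$ of the closure of $X^\circ\times_YY'$ in $X\times Y'$ is flat over $Y'$ with reduced fibres.
\end{lemma}

\begin{proof}
A \emph{branchvariety} of $X$ is a reduced scheme with a finite morphism to $X$. Flat families of branchvarieties, with fixed Hilbert polynomial and fixed degree in each dimension, form a proper algebraic stack $\mathcal B$ \cite[Theorem 0.4 and Section 2]{AK10}. By Chow's lemma \cite[Theorem 1.1]{Ols05}, there is a surjection $P\to\mathcal B$ from a projective scheme.

Our family gives a morphism $Y^\circ\to\mathcal B$. Its generic point lifts to $P$ over a finite Galois extension of $\CC(Y)$, say with group $\Gamma$. By equivariant resolution, this extension has a smooth projective model $Y'$ on which $\Gamma$ acts and which maps to both $Y$ and $P$. The pull-back of the universal family is flat over $Y'$ with reduced fibres, and finite over $X\times Y'$. It is normal by Remark \ref{r.normal}, so it equals $X'$.
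\end{proof}

The last two results of this section are used only in Section \ref{s.AB}.

\begin{thm}[{\cite[Main Theorem]{Zha05}}]\label{t.zhang}
Let $(X,\Delta)$ be a projective log canonical pair with $-(K_X+\Delta)$ nef, and $X\dashrightarrow Y$ a dominant rational map to a projective manifold. Then $Y$ is uniruled or $\kappa(Y)=0$.
\end{thm}

\begin{thm}\label{t.rep}
Let $S$ be a projective manifold and $\rho$ a complex linear representation of $\pi_1(S)$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Yam10})} If some holomorphic map $\CC\to S$ has Zariski dense image, then the image of $\rho$ is virtually abelian.
\item \textup{(\cite[Th\'eor\`eme 1]{CCE15}, after Zuo)} Suppose that the image of $\rho$ is torsion-free and Zariski dense in a semisimple group. Then there is a fibration of $S$ onto a variety of general type which contracts a curve exactly when the fundamental group of its normalization has finite image under $\rho$.
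\end{enumerate}
\end{thm}

\section{Fibrations over a curve}\label{s.curve}

This section contains all the positivity arguments needed for Theorem \ref{C}. Its main result is Proposition \ref{p.curve}.

\begin{assumption}\label{a.curve}
Let $g:Z\to C$ be a fibration with reduced fibres of dimension $n\geqslant 0$ onto a smooth projective curve. Let $B\geqslant0$ be a $\QQ$-divisor such that $K_Z+B$ is $\QQ$-Cartier and the general fibre $(F,B_F)$ is klt.
\end{assumption}

We first prove a standard form of semipositivity, by Viehweg's fibre product trick.

\begin{lemma}\label{l.pos}
Under Assumption \ref{a.curve}, let $M$ be a Cartier divisor and $a$ a real number such that $M-(K_{Z/C}+B)-aF$ is nef and $g$-ample. Let $\nu:C'\to C$ be a finite morphism from a smooth curve. Then every quotient line bundle $Q$ of $\nu^*g_*\cO_Z(M)$ satisfies $\deg Q\geqslant a\deg\nu$.
\end{lemma}

\begin{proof}
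Let $g_s:Z_s\to C$ be the $s$-fold fibre product, which is normal by Remark \ref{r.normal}. Put $B_s=\sum\pr_i^*B$ and $M_s=\sum\pr_i^*M$. We have $K_{Z_s/C}+B_s=\sum\pr_i^*(K_{Z/C}+B)$, since this holds on the smooth locus of $g_s$. A product of klt pairs is klt, so the multiplier ideal $\cJ$ of $(Z_s,B_s)$ is trivial over a dense open subset of $C$.

Take a divisor $N$ on $C$ of degree $\deg K_C+2-\lfloor sa\rfloor$. For every $c\in C$, the divisor $M_s+g_s^*(N-c)-(K_{Z_s}+B_s)$ is numerically equivalent to
\[\sum\pr_i^*(M-K_{Z/C}-B-aF)+(1+sa-\lfloor sa\rfloor)\,g_s^*c,\]
which is ample. Put $\mathcal G=g_{s*}(\cJ(M_s))\otimes\cO_C(N)$. Nadel vanishing \cite[Theorem 9.4.17]{Laz04} and the Leray spectral sequence give $H^1(C,\mathcal G(-c))=0$ for all $c$, so $\mathcal G$ is globally generated.

Now $\mathcal G$ is a subsheaf of full rank of $(g_*\cO_Z(M))^{\otimes s}\otimes\cO_C(N)$. Hence $s\deg Q+\deg\nu\cdot\deg N\geqslant0$. Divide by $s$ and let $s\to\infty$.
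\end{proof}

\begin{prop}[cf.\ \cite{PZ19}]\label{p.curve}
Under Assumption \ref{a.curve}, suppose that $L=-(K_{Z/C}+B)$ is nef. Let $A$ be a $g$-very ample divisor with $A^{n+1}=0$. Then $E_m=g_*\cO_Z(mA)$ is numerically flat for all $m\geqslant1$, and the trivialization of Lemma \ref{l.const} makes $(Z,B)\to C$ locally constant. In particular, $B$ has no vertical component.
\end{prop}

\begin{proof}
\textit{Step 1. The divisor $A$ is nef.}\smallskip

Let $t$ be the least real number such that $A+tF$ is nef. Suppose that $t>0$, and fix a rational number $b\in(0,t)$. The divisor $A+bF$ has positive top self-intersection. It is $g$-ample, so its large multiples have no cohomology in degrees $\geqslant2$. By Riemann--Roch, there is an effective $G\sim_\QQ A+bF$.

Choose a rational $\delta\in(0,1)$ such that $(Z,B+\delta G)$ has klt general fibre, and put $t'=(1-\delta)t+\delta b<t$. The divisor
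\[A-(K_{Z/C}+B+\delta G)+t'F\equiv L+(1-\delta)(A+tF)\]
is nef and $g$-ample. If $C'$ is the normalization of a curve in $Z$ dominating $C$, then $\cO_{C'}(A)$ is a quotient of the pull-back of $E_1$. Lemma \ref{l.pos} gives $(A+t'F)\cdot C'\geqslant0$. The same inequality is clear for curves in fibres. Thus $A+t'F$ is nef, contrary to the choice of $t$.

\step{Step 2. If $W\subset Z$ is a subvariety of dimension $w$ with $A^w\cdot W=0$, then all $E_{m,W}$ are numerically flat.}

Since $A$ is $g$-ample, $W$ dominates $C$, so $E_{m,W}$ is locally free. Lemma \ref{l.pos} with $M=mA$ and $a=0$ shows that $E_m$ is nef. Hence so is its quotient $E_{m,W}$.

Suppose that $\deg E_{m,W}>0$. Then the first term $\mathcal H$ of its Harder--Narasimhan filtration is ample \cite[Theorem 6.4.15]{Laz04}. For $c\in C$ and $k\gg0$, the bundle $(\Sym^k\mathcal H)(-c)$ is globally generated. Its map to $g_*\cO_W(kmA)(-c)$ is nonzero, because $W$ is integral. Thus $(kmA-F)|_W$ has a nonzero section. As $A$ is nef, we get the contradiction
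\[0\leqslant(kmA-F)\cdot A^{w-1}\cdot W=-F\cdot A^{w-1}\cdot W<0.\]

\step{Step 3. Step 2 applies to $Z$ and to each component of $B$.}

It applies to $Z$ by hypothesis, so $\deg E_m=0$. For $m\gg0$, it follows that
\[\chi(Z,\cO_Z(mA))=\chi(C,E_m)=-\tfrac12\deg K_C\cdot\chi(F,\cO_F(mA)).\]
By Riemann--Roch on the normal variety $Z$, the coefficient of $m^n$ on the left is $-K_Z\cdot A^n/(2\cdot n!)$. Comparing with the right side gives $K_{Z/C}\cdot A^n=0$, that is, $L\cdot A^n+B\cdot A^n=0$. Since $L$ and $A$ are nef and $B\geqslant0$, every component $W$ of $B$ satisfies $A^n\cdot W=0$. Step 2 and Lemma \ref{l.const} finish the proof.
\end{proof}

\section{Reduction to curves, Proof of Theorem \ref{C}}\label{s.C}

In this section we show that the family of Lemma \ref{l.reduced} is locally constant, and then descend this structure. We keep the hypotheses of Theorem \ref{C}, and we may assume $\dim Y>0$.

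Put $n=\dim F$. Shrink $Y^\circ$ so that $X^\circ\to Y^\circ$ is flat, $D$ contains none of its fibres, and all its fibres $(X_y,D_y)$ are normal and klt. Lemma \ref{l.reduced} gives morphisms
\[X\xleftarrow{\ h\ }X'\xrightarrow{\ g\ }Y'\xrightarrow{\ \tau\ }Y,\]
with $f\circ h=\tau\circ g$ over the domain of $f$. The morphism $h$ is finite on each fibre of $g$. Over $Y^\circ$ we have $X'=X^\circ\times_YY'$. The group $\Gamma$ acts on $X'$, and $h$ induces a birational morphism $X'/\Gamma\to X$.

Fix $r>0$ such that $rD$ is integral and $\cN=\cO_X(r(K_{X/Y}+D))$ is invertible.

\begin{lemma}\label{l.boundary}
On the smooth locus of $g$ there is a $\Gamma$-equivariant homomorphism $\sigma:\omega_{X'/Y'}^{\otimes r}\to h^*\cN$ such that the effective divisor $B'=\frac1r\divi\sigma$ equals $h^*D$ over $Y^\circ$. If a prime divisor $P\subset X$ is a component of $D$, or if $f$ is not smooth at its generic point, then $B'$ contains every prime divisor of $X'$ dominating $P$.
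\end{lemma}

\begin{proof}
Write $\Omega_X^n=\bigwedge^n\Omega^1_X$. On the big open subset where $X$ is smooth and $f$ is defined, the wedge product gives a map
\[\Omega_X^n\to\mathcal Hom(f^*\omega_Y,\omega_X)=\cO_X(K_{X/Y}).\]
It is the projection to $\Omega^n_{X/Y}$ where $f$ is smooth, and it vanishes at all other points. Take its $r$-th power and multiply by the canonical section of $rD$. As $X$ is normal and $\cN$ is invertible, the result extends to a map $\varphi:(\Omega_X^n)^{\otimes r}\to\cN$ on all of $X$. It vanishes along each $P$ as in the statement.

Let $X''\subset X'$ be the open subset where $g$ is smooth and $h^*\Omega^1_X\to\Omega^1_{X'/Y'}$ is surjective. Each fibre of $g$ is reduced and finite over $X$, hence generically unramified over $X$. So $X''$ is dense in every fibre. Over $Y^\circ$ it is the whole smooth locus of $g$. Therefore $X''$ is big.

On $X''$, consider the surjection $h^*(\Omega_X^n)^{\otimes r}\to\omega_{X'/Y'}^{\otimes r}$. The map $h^*\varphi$ kills its kernel generically, hence everywhere, since $h^*\cN$ is torsion-free. This defines $\sigma$ on $X''$, and $\sigma$ extends to the smooth locus of $g$ because $X''$ is big. It is equivariant because $h$ is invariant. The assertions about $B'$ follow from the description of $\varphi$.
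\end{proof}

Thus $\sigma$ gives a $\Gamma$-equivariant isomorphism
\begin{equation}\label{e.crepant}
\cO_{X'}\bigl(r(K_{X'/Y'}+B')\bigr)\simeq h^*\cN.
\end{equation}
Let $U$ be the universal cover of $Y'$, and let $\Pi$ be the group of all lifts to $U$ of elements of $\Gamma$. It is an extension of $\Gamma$ by $\pi_1(Y')$. So it is finitely generated, it acts properly discontinuously, and its stabilizers embed in $\Gamma$.

\begin{prop}\label{p.model}
The pull-back of $(X',B')$ to $U$ is a product $U\times(F,D_F)$. The group $\Pi$ acts on it diagonally, through an embedding $F\subset\PP(V)$ and a representation $\rho:\Pi\to\GL(V)$.
\end{prop}

\begin{proof}
For a morphism $C\to Y'$ from a smooth projective curve, write $X'_C=X'\times_{Y'}C$.

\step{Step 1. Choice of a polarization.}

Let $H$ be an ample Cartier divisor on $X$, so that $h^*H$ is $g$-ample. Put $d=(n+1)H^n\cdot F$, and let $\lambda$ be a divisor on $Y'$ representing the $\Gamma$-invariant class $g_*((h^*H)^{n+1})$. Since $g$ is flat, $\lambda\cdot C=(h^*H)^{n+1}\cdot X'_C$ for every $C\to Y'$. Hence the $\Gamma$-invariant $g$-ample divisor
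\[A_1=\sum_{\gamma\in\Gamma}(d\,h^*H-g^*\gamma^*\lambda)\]
satisfies $A_1^{n+1}\cdot X'_C=0$. Put $A=k|\Gamma|A_1$, with $k$ so large that $A$ is $g$-very ample and its positive multiples have no higher cohomology on the fibres. The sheaves $E_m=g_*\cO_{X'}(mA)$, $m\geqslant1$, are then locally free and commute with base change.

\step{Step 2. Proposition \ref{p.curve} applies over every curve.}

Call $y\in Y'$ \emph{good} if $X'_y$ is a normal variety, $\sigma$ does not vanish identically on it, and the pair $(X'_y,\frac1r\divi(\sigma|_{X'_y}))$ is klt. All points over $Y^\circ$ are good.

Suppose that the general point of $C$ maps to a good point. Then $X'_C$ is normal by Remark \ref{r.normal}. The divisor $B_C=\frac1r\divi(\sigma|_{X'_C})$ is effective, and $-(K_{X'_C/C}+B_C)$ is $\QQ$-linearly equivalent to the pull-back of $L$, so it is nef. By Proposition \ref{p.curve}, $(X'_C,B_C)\to C$ is locally constant. Hence every point of $C$ maps to a good point.

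Every point of $Y'$ lies on a curve meeting $\tau^{-1}(Y^\circ)$. So all points are good, and the preceding paragraph applies to every $C\to Y'$.

\step{Step 3. The product structure.}

By Step 2, each $E_m$ is numerically flat on every curve, hence on $Y'$. Lemma \ref{l.const} gives $X'\times_{Y'}U=U\times F\subset U\times\PP(V)$, where $V=H^0(F,\cO_F(A))$.

Canonical connections commute with pull-back. So by Proposition \ref{p.curve}, the divisor cut out by $\sigma$ on $\{u\}\times F$ is locally constant as $u$ moves in the preimage of a smooth curve of $Y'$. Any two points of $Y'$ lie on a smooth complete intersection curve, whose preimage in $U$ is connected by the Lefschetz theorem. The divisor is therefore independent of $u$, and $B'$ pulls back to $U\times D_F$.

Finally, the isomorphisms $\gamma^*E_1\simeq E_1$, $\gamma\in\Gamma$, are parallel by Theorem \ref{t.flat}. Hence $\Pi$ acts diagonally on $U\times V$.
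\end{proof}

In particular, $B'$ has no vertical component. By Lemma \ref{l.boundary}, $D$ has no vertical component, and $f$ is smooth at the generic point of every vertical prime divisor. The latter also holds for horizontal divisors, by generic smoothness. Since $\tau$ is finite over a big open subset of $Y$, the open subset
\[X_0=\{x\in X: f\text{ is defined and smooth at }x,\text{ and }\tau\text{ is finite over }f(x)\}\]
is big. Put $Y_0=f(X_0)$, which is open in $Y$. A finite birational morphism to a normal variety is an isomorphism. Hence $U/\Pi=Y'/\Gamma\to Y$ is an isomorphism over $Y_0$, and $(U\times F)/\Pi=X'/\Gamma\to X$ is an isomorphism over $f^{-1}(Y_0)$.

\begin{lemma}\label{l.stab}
If $u\in U$ lies over $Y_0$, then its stabilizer $I\subset\Pi$ is contained in $\ker\rho$. Consequently, $\widehat U=U/\ker\rho\to Y$ is an unramified Galois cover over $Y_0$, with group $\rho(\Pi)$.
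\end{lemma}

\begin{proof}
Let $I_0$ be the kernel of the action of the finite group $I$ on $F$. For general $z\in F$, the point $(u,z)$ maps to $X_0$ and has stabilizer $I_0$. Near its image, $f$ is the map of germs
\[(U/I_0)\times F\to U/I.\]
This map is smooth, so it has a local section. Then the finite map of irreducible germs $U/I_0\to U/I$ has a section, so its degree $[I:I_0]$ is one.

Thus $I$ acts trivially on $F$. It therefore acts on $\cO_F(A_1)$ by roots of unity of order dividing $|\Gamma|$, and trivially on $\cO_F(A)$ and on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) By Selberg's lemma, $\rho(\Pi)$ has a torsion-free subgroup $G_1$ of finite index. It acts freely on $\widehat U$, because the stabilizers in $\rho(\Pi)$ are finite. The quotient $Y_1=\widehat U/G_1$ is a normal projective variety, being a finite quotient of a finite \'etale cover of $Y'$. By Lemma \ref{l.stab}, $Y_1\to Y$ is finite \'etale over $Y_0$, and $(\widehat U\times F)/G_1\to X$ is finite \'etale over $X_0$.

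Let $S\to Y_1$ be a resolution which is an isomorphism over the smooth locus. Let $(Z,B)$ be the pull-back to $S$ of $(\widehat U\times F,\widehat U\times D_F)/G_1$. This is a locally constant fibration with linear monodromy. It is projective, being a subvariety of the projectivization of a flat bundle. The induced morphism $\mu:Z\to X$ is finite \'etale over $X_0$, and identifies the fibres over $Y^\circ$ with those of $f$.

The isomorphism \eqref{e.crepant} is $\Pi$-equivariant on $U\times F$, so it descends to a $G_1$-equivariant isomorphism on $\widehat U\times F$. By \eqref{e.can}, it gives $K_{Z/S}+B\sim_\QQ-\mu^*L$.

\smallskip
(2) Suppose that $f$ is a morphism. Every prime divisor of $Y$ is dominated by a prime divisor of $X$, which meets $X_0$. So $Y_0$ is big, and $\pi_1(Y_0)=\pi_1(Y)$ because $Y$ is smooth. Lemma \ref{l.stab} therefore gives a representation $\pi_1(Y)\to\rho(\Pi)\subset\GL(V)$. Let $f^\flat:(X^\flat,D^\flat)\to Y$ be the associated locally constant fibration with fibre $(F,D_F)$, and $\cO(1)$ its tautological line bundle.

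Over $Y_0$, both $X$ and $X^\flat$ equal $(\widehat U\times F)/\rho(\Pi)$. There we also have $\sum\gamma^*\lambda=\tau^*\tau_*\lambda$, so $A=h^*A_X$ for the $f$-ample divisor
\[A_X=k|\Gamma|\bigl(d|\Gamma|H-f^*\tau_*\lambda\bigr).\]
Hence $(X,\cO_X(A_X))\simeq(X^\flat,\cO(1))$ over $Y_0$.

The preimage of $Y_0$ is big in each of the normal varieties $X$ and $X^\flat$. By Riemann extension, the algebras $\bigoplus f_*\cO_X(mA_X)$ and $\bigoplus f^\flat_*\cO(m)$ are isomorphic on all of $Y$. Taking $\operatorname{Proj}$ gives $X\simeq X^\flat$. The divisors $D$ and $D^\flat$ have no vertical components and agree over $Y_0\cap Y^\circ$, so they are equal.
\end{proof}

\section{Proofs of Theorem \ref{A} and Theorem \ref{B}}\label{s.AB}

Strict nefness enters through the following proposition. Its proof is the fixed point argument of \cite[Section 4]{LOWYZ}.

\begin{prop}\label{p.base}
Let $(Z,B)\to S$ be a locally constant fibration with linear monodromy $\rho$ over a projective manifold of positive dimension, with $K_Z+B$ $\QQ$-Cartier. Let $S^\circ\subset S$ be a dense open subset. Suppose that $-(K_{Z/S}+B)$ has positive degree on every curve whose image in $S$ is a curve meeting $S^\circ$. Then $S$ is of general type, and no holomorphic map $\CC\to S$ has Zariski dense image.
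\end{prop}

\begin{proof}
Let $C$ be the normalization of a curve meeting $S^\circ$. We claim that $\rho(\pi_1(C))$ is not virtually solvable. Otherwise, after replacing $C$ by a finite \'etale cover, its Zariski closure is connected and solvable. By Borel's theorem, it fixes a point $z$ of the fibre $F\subset\PP(V)$. This point defines a lift $C\to Z$. By \eqref{e.can}, the pull-back to $C$ of a multiple of $K_{Z/S}+B$ is the flat line bundle of a character of $\pi_1(C)$. It has degree zero, contrary to the hypothesis.

The claim and Theorem \ref{t.rep}(1) give the second assertion. For the first, we may replace $S$ by a finite \'etale cover. So we may assume that the Zariski closure $G$ of the image of $\rho$ is connected and, by Selberg's lemma, that $\pi_1(S)$ has torsion-free image in the semisimple group $G/\Rad G$. Theorem \ref{t.rep}(2) gives a fibration of $S$ onto a variety of general type. A subgroup of $G$ with finite image in $G/\Rad G$ is virtually solvable, so this fibration contracts no curve meeting $S^\circ$. Hence it is birational.
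\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The hypothesis passes to quasi-\'etale covers \cite[Proposition 5.20]{KM98}, and a rationally connected variety with rational singularities has irregularity zero. So it is enough to show that $X$ is rationally connected.

Suppose not. Since $(X,\Delta)$ is klt, its maximal rationally connected fibration is an almost holomorphic fibration $f:X\dashrightarrow Y$, where $Y$ is a non-uniruled projective manifold of positive dimension (\cite{Cam92,KMM92,GHS03}, \cite[Corollary 1.5]{HM07}). By Theorem \ref{t.zhang}, there is an effective $\Theta\sim_\QQ K_Y$. Put $D=\Delta+f^*\Theta$. Then $K_{X/Y}+D\sim_\QQ K_X+\Delta$, and $D=\Delta$ near a general fibre.

Theorem \ref{C}(1) gives $(Z,B)\to S$ and $\mu:Z\to X$. Let $S^\circ$ be a dense open subset on which $\pi:S\to Y$ is quasi-finite and over which $\mu$ identifies the fibres with those of $X^\circ\to Y^\circ$. A curve in $Z$ whose image in $S$ is a curve meeting $S^\circ$ is not contracted by $\mu$. So $-(K_{Z/S}+B)\sim_\QQ-\mu^*(K_X+\Delta)$ has positive degree on it. By Proposition \ref{p.base}, $S$ is of general type.

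On the other hand, the Stein factorization of $\mu$ gives a quasi-\'etale cover $q:\widehat X\to X$ which is birational to $Z$, and so dominates $S$. By Theorem \ref{t.zhang} applied to $(\widehat X,q^*\Delta)$, either $S$ is uniruled or $\kappa(S)=0$. This is a contradiction, as $\dim S>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{C}(2), $(X,\Delta)\to Y$ is locally constant with linear monodromy. Its fibre $(F,\Delta_F)$ is klt with $-(K_F+\Delta_F)$ strictly nef, so $F$ is rationally connected by Theorem \ref{A}. For the remaining assertions we may assume $\dim Y>0$.

Let $S$ be a resolution of a positive-dimensional subvariety of $Y$. By \eqref{e.can}, Proposition \ref{p.base} applies to $X\times_YS\to S$, with $S^\circ$ the locus where the resolution is an isomorphism. A nonconstant holomorphic map $\CC\to Y$ would lift, with Zariski dense image, to a resolution of its Zariski closure. So there is no such map. Taking $S=Y$ shows that $K_Y$ is big.

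Write $K_Y\sim_\QQ H+E$ with $H$ ample and $E\geqslant0$, and choose a rational $\varepsilon>0$ such that $(Y,\varepsilon E)$ is klt. Since $Y$ contains no rational curve, $K_Y+\varepsilon E$ is nef by the cone theorem \cite[Theorem 3.7]{KM98}. Hence $(1+\varepsilon)K_Y\sim_\QQ(K_Y+\varepsilon E)+\varepsilon H$ is ample.
\end{proof}

\begin{remark}
Theorem \ref{B} itself contains a statement of the kind quoted in Theorem \ref{t.rep}. Let $E$ be the flat bundle of a representation $\pi_1(Y)\to\mathrm{SU}(2)$ that is not virtually solvable on the normalization of any curve. Its pull-back under every nonconstant map from a smooth projective curve is irreducible unitary, hence stable of degree zero. So $-K_{\PP(E)/Y}=\cO(2)$ is strictly nef, and Theorem \ref{B} asserts that $Y$ is hyperbolic with $K_Y$ ample. Any proof of Theorem \ref{B} must therefore establish this fact about representations.
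\end{remark}

\end{document}
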